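# A short proof of the heavy-tail correction to the local Edgeworth expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam, Blanchet, Burch and Bazant found the term that follows the last available term of the local Edgeworth expansion when the summands have a regularly varying density. We give a short proof that treats all tail indices, and symmetric and asymmetric densities, together. It rests on one Taylor remainder, a binomial estimate and Euler's integral. It needs weaker hypotheses, is uniform in the space variable, and gives a sharper error at integer indices. It also shows that the original statement needs a sign correction and two provisos, and it supplies the terms omitted there.

## 1. Introduction

Let $X,X_1,X_2,\dots$ be i.i.d. with mean $0$, variance $1$, characteristic function $\phi$, and density

$$
f(y)=\frac{L_+(y)}{(1+y)^{1+\beta}},\qquad f(-y)=\frac{L_-(y)}{(1+y)^{1+\gamma}}\qquad(y>0), \tag{1}
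$$

where $\beta,\gamma>2$ and $L_\pm$ are slowly varying. Throughout,

$$
\alpha=\min(\beta,\gamma),\qquad s=\sqrt n .
$$

Let $p_n$ be the density of $(X_1+\dots+X_n)/s$ and $\eta$ the standard normal density. The moments of order less than $\alpha$ determine the ordinary Edgeworth approximation

$$
e_n(x)=\eta(x)\Big(1+\sum_{3\le j<\alpha}G_j(x)\,s^{2-j}\Big).
$$

The main theorem of Lam, Blanchet, Burch and Bazant [1, Theorem 1] states that, for fixed $x>0$,

$$
p_n(x)=e_n(x)+F(x,n)+o(F(x,n)). \tag{2}
$$

Here $F$ is given by eight formulas involving parabolic cylinder functions, Dawson's integral and Hermite polynomials. They assume that $\phi$ is integrable, and that $L_\pm$ are bounded and differentiable with $L_\pm'(y)=o(L_\pm(y)/y)$.

Their proof is the only one I know of this statement. It uses five lemmas, four propositions and an intermediate theorem. It passes from symmetric Pareto densities to symmetric regularly varying densities, with four parity cases and repeated use of l'Hôpital's rule at both stages. It then splits a general density into even and odd parts.

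**Related work and credit.** The local Edgeworth expansion under integer moment assumptions is classical [2, Chapter VII]. Bobkov, Chistyakov and Götze [3] bound its remainder under fractional moment assumptions. Rates of convergence for regularly varying tails were studied by Höglund [4] and Hall [5]. According to [1], Vinogradov [6, Chapter 2] has related expansions for power tails of integer index.

The ingredients used below are also classical. Reading the behaviour of $\phi$ near $0$ from regularly varying tails goes back at least to Pitman [7]. Keeping the expected Taylor remainder of one summand as the leading term is the viewpoint of Hall [8]. A linearisation like that in Step 2, with derivatives, is [3, Theorem 1.3], and a related one-summand approximation is studied by Burov [9]. None of the results of [1]–[9] is used in the proof.

**What is new.**

1. *The proof.* One Taylor remainder handles every $\alpha$ and each tail directly. There is no Pareto model, symmetrisation, parity analysis or differentiation of $L_\pm$. The logarithm and Dawson's integral both come from a pole of the gamma function.
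2. *A stronger statement.* Theorem 1 is uniform in $x\in\mathbb R$ and assumes nothing about $L_\pm$ beyond slow variation. For integer $\alpha$ it has a smaller error and identifies terms absent from [1].
3. *Corrections.* Read literally, [1, Theorem 1] is false. It has a sign error, it omits terms that can be as large as $F$, and a relative error $o(F)$ can fail where $F$ vanishes. Section 4 derives the corrected form of (2), and Section 5 gives counterexamples to the printed form. Theorem 1 itself has no exceptional cases.

## 2. The theorem

**Convention.** Terms in double brackets $[\![\,\cdot\,]\!]$ are present only when $\alpha$ is an integer.

**Tails.** Put $\ell_+=L_+$ if $\beta=\alpha$, and $\ell_+=0$ otherwise. Put $\ell_-=L_-$ if $\gamma=\alpha$, and $\ell_-=0$ otherwise. Let $\ell=\ell_++\ell_-$. For integer $\alpha$, let

$$
M(s)=\mathbb E[X^\alpha;\ |X|\le s].
$$

The only fact we need about a slowly varying function $L$ is Potter's bound [10, Theorem 1.5.6]: for each $\varepsilon>0$ there is $A$ such that

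$$
L(y)/L(s)\le 2\max\{(y/s)^{\varepsilon},(s/y)^{\varepsilon}\}\qquad(y,s\ge A). \tag{3}
$$

Under the hypotheses of [1], this is just the mean value theorem for $v\mapsto\log L(e^v)$. It implies that $s^{-\varepsilon}\le \ell(s)\le s^{\varepsilon}$ for each $\varepsilon>0$ and all large $s$, and that $\mathbb E|X|^p<\infty$ for $0<p<\alpha$.

**Edgeworth polynomials.** For a function $g$ of polynomial growth, write

$$
\mathcal I[g](x)=\frac1{2\pi}\int_{\mathbb R}e^{-itx-t^2/2}g(t)\,dt .
$$

Multiplying $g$ by $it$ applies $-d/dx$ to $\mathcal I[g]$. In particular $\mathcal I[(it)^j]=H_j\eta$, where $H_j$ is the Hermite polynomial.

Let $P(z)=\sum_{0\le j<\alpha}\mathbb E[X^j]z^j/j!$, and write $\log P(z)=z^2/2+\sum_{j\ge3}\kappa_jz^j/j!$ near $0$. Define polynomials $Q_j$ and $G_j$ by

$$
\exp\Big(\sum_{j\ge3}\frac{\kappa_jz^j}{j!}\tau^{j-2}\Big)=1+\sum_{j\ge3}Q_j(z)\tau^{j-2},\qquad G_j\eta=\mathcal I[Q_j(it)]. \tag{4}
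$$

For $j<\alpha$, the $\kappa_j$ are the cumulants of $X$ and the $G_j$ are the ordinary Edgeworth polynomials. For integer $\alpha$, $G_\alpha$ is the next Edgeworth polynomial, computed with $0$ in place of $\mathbb E X^\alpha$.

**Special functions.** As in [1], Dawson's integral and the parabolic cylinder function are

$$
D(z)=e^{-z^2}\int_0^ze^{t^2}dt,\qquad 
D_\alpha(z)=\sqrt{\frac2\pi}\,e^{z^2/4}\int_0^\infty e^{-t^2/2}t^\alpha\cos\Big(zt-\frac{\pi\alpha}2\Big)dt .
$$

**Theorem 1.** *Let $X$ have mean $0$, variance $1$ and density (1). Suppose that $\int|\phi|^\nu<\infty$ for some $\nu\ge1$. Then, as $n\to\infty$, uniformly in $x\in\mathbb R$,*

$$
s^{\alpha-2}\big(p_n(x)-e_n(x)\big)=\ell_+(s)W(x)+\ell_-(s)W(-x)
+\Big[\!\!\Big[\eta(x)\Big(G_\alpha(x)+\frac{M(s)}{\alpha!}H_\alpha(x)\Big)\Big]\!\!\Big]+o(\ell(s)). \tag{5}
$$

*For non-integer $\alpha$,*

$$
W(x)=-\sqrt{\frac\pi2}\;\frac{e^{-x^2/4}D_\alpha(-x)}{\Gamma(\alpha+1)\sin\pi\alpha}. \tag{6}
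$$

*For integer $\alpha$, $W=(U+V)/\alpha!$, where, with $c_\alpha=\Gamma'(\alpha+1)/\alpha!$,*

$$
U(x)=\frac{(-1)^\alpha}{\sqrt2}\frac{d^\alpha}{dx^\alpha}D\Big(\frac x{\sqrt2}\Big),\qquad 
V=\mathcal I\big[(it)^\alpha(c_\alpha-\log|t|)\big]. \tag{7}
$$

Here $p_n$ is the continuous version of the density, which exists for $n\ge\nu$.

## 3. Proof

Let $m=\lfloor\alpha\rfloor$ and $w(t)=(1+|t|)^{m+1}$. Fix $\delta\in(0,1)$ smaller than $|\alpha-j|$ for all integers $j\ne\alpha$, and smaller than $|\beta-\gamma|$ if $\beta\neq\gamma$.

### Step 1. One summand

Consider the Taylor remainder

$$
k(t,u)=e^{itu}-\sum_{0\le j<\alpha}\frac{(itu)^j}{j!}-\Big[\!\!\Big[\frac{(itu)^\alpha}{\alpha!}\mathbf 1_{|u|\le1}\Big]\!\!\Big].
$$

For $|u|\le1$, Taylor's formula gives $|k|\le|tu|^{m+1}$. For $|u|>1$, each term of $k$ has modulus at most $w(t)|u|^{\alpha-\delta}$. Hence

$$
|k(t,u)|\le Cw(t)\,|u|^\alpha\min(|u|^{\delta},|u|^{-\delta}). \tag{8}
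$$

Thus $K(t)=\int_0^\infty k(t,u)u^{-1-\alpha}du$ exists and is $O(w(t))$. We claim that, uniformly in $t\in\mathbb R$,

$$
s^\alpha\,\mathbb E[k(t,X/s);\,X>0]=\ell_+(s)K(t)+o(\ell(s))\,w(t).
$$

If $\beta>\alpha$, then $\mathbb E[X^{\alpha+\delta};X>0]<\infty$. By (8) the left side is $O(s^{-\delta})w(t)$, which proves the claim.

If $\beta=\alpha$, take $A$ from (3) with $L=L_+$ and $\varepsilon=\delta/2$. The event $0<X\le A$ again contributes $O(s^{-\delta})w(t)$. The event $X>A$ contributes

$$
\ell_+(s)\int_0^\infty k(t,u)\,h_s(u)\,\frac{du}{u^{1+\alpha}},\qquad 
h_s(u)=\frac{(su)^{1+\alpha}f(su)}{L_+(s)}\mathbf 1_{su>A}.
$$

Here $h_s\to1$ pointwise, and $h_s(u)\le2\max(u^{\delta/2},u^{-\delta/2})$ for $s\ge A$. By (8), the integral differs from $K(t)$ by at most

$$
Cw(t)\int_0^\infty\min(u^\delta,u^{-\delta})\,|h_s(u)-1|\,\frac{du}u .
$$

The last integral tends to $0$ by dominated convergence, and the claim follows.

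Apply the claim also to $-X$, using $k(t,-u)=k(-t,u)$, and add. Uniformly in $t$,

$$
r:=\phi(t/s)-P(it/s)=s^{-\alpha}\big(T_s(t)+o(\ell(s))\,w(t)\big), \tag{9}
$$

where

$$
T_s(t)=\ell_+(s)K(t)+\ell_-(s)K(-t)+[\![\,M(s)(it)^\alpha/\alpha!\,]\!].
$$

### Step 2. The $n$-th power

Restrict to $|t|\le\log n$. Write $\tilde O(s^{-a})$ for a quantity that is $O(s^{-a+\varepsilon})$ for every $\varepsilon>0$, uniformly on this range. Powers of $t$ and $\ell(s)$ are $\tilde O(1)$. So is $M(s)$, because $|M(s)|\le s^\varepsilon\mathbb E|X|^{\alpha-\varepsilon}$ for small $\varepsilon>0$. Hence $r=\tilde O(s^{-\alpha})$.

Put $P_s=P(it/s)=1+\tilde O(s^{-2})$. Since $\log P$ is analytic near $0$,

$$
n\log P_s=-\frac{t^2}2+\sum_{3\le j\le m}\frac{\kappa_j(it)^j}{j!}s^{2-j}+\tilde O(s^{1-m}).
$$

The sum is $\tilde O(s^{-1})$. Taylor's formula for the exponential and (4) therefore give

$$
P_s^{\,n}=e^{-t^2/2}\big(q_s(t)+\tilde O(s^{1-m})\big),\qquad q_s(t)=1+\sum_{3\le j\le m}Q_j(it)s^{2-j}.
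$$

The binomial estimate $(1+z)^n=1+nz+O(|nz|^2)$, valid for $|nz|\le1$, gives

$$
(1+r/P_s)^n=1+nr+\tilde O(s^{-\alpha})+\tilde O(s^{4-2\alpha}).
$$

Multiply these two expansions. The cross term $(q_s-1)nr$ is $\tilde O(s^{1-\alpha})$, and $m\le\alpha$, so

$$
\phi(t/s)^n=e^{-t^2/2}\big(q_s(t)+nr+\tilde O(s^{1-m})+\tilde O(s^{4-2\alpha})\big).
$$

Both $1-m$ and $4-2\alpha$ are strictly less than $2-\alpha$. Inserting (9), we obtain, uniformly for $|t|\le\log n$,

$$
\phi(t/s)^n=e^{-t^2/2}\Big(q_s(t)+s^{2-\alpha}T_s(t)+o\big(s^{2-\alpha}\ell(s)\big)w(t)\Big). \tag{10}
$$

### Step 3. Inversion

There is $c>0$ such that $|\phi(v)|\le e^{-c\min(v^2,1)}$ for all $v$. Near $0$ this follows from $\phi(v)=1-v^2/2+o(v^2)$. Away from $0$, $|\phi|$ is continuous, is less than $1$, and vanishes at infinity. Consequently, for large $n$,

$$
\int_{|t|>\log n}|\phi(t/s)|^n\,dt\le e^{-c(1-\nu/n)\log^2n}\;s\int|\phi|^\nu .
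$$

This decays faster than every power of $s$. So does the integral of $e^{-t^2/2}|q_s+s^{2-\alpha}T_s|$ over $|t|>\log n$, since the second factor is bounded by a fixed polynomial in $|t|$. Fourier inversion and (10) now give, uniformly in $x$,

$$
p_n=\mathcal I[q_s]+s^{2-\alpha}\,\mathcal I[T_s]+o\big(s^{2-\alpha}\ell(s)\big).
$$

Since $\mathcal I[q_s]=e_n+[\![s^{2-\alpha}G_\alpha\eta]\!]$, this is (5) with $W=\mathcal I[K]$.

### Step 4. The function $W$

For non-integer $a>0$ and $\operatorname{Re}z\ge0$, with the principal power,

$$
\int_0^\infty\Big(e^{-zu}-\sum_{0\le j<a}\frac{(-zu)^j}{j!}\Big)\frac{du}{u^{1+a}}=\Gamma(-a)\,z^a. \tag{11}
$$

For $\operatorname{Re}z>0$, integrating by parts $\lceil a\rceil$ times reduces this to Euler's integral. Dominated convergence extends it to $\operatorname{Re}z=0$.

If $\alpha$ is not an integer, (11) says that $K(t)=\Gamma(-\alpha)(-it)^\alpha$. By the definition of $D_\alpha$,

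$$
W(x)=\frac{\Gamma(-\alpha)}\pi\int_0^\infty e^{-t^2/2}t^\alpha\cos\Big(tx+\frac{\pi\alpha}2\Big)dt
=\frac{\Gamma(-\alpha)}{\sqrt{2\pi}}e^{-x^2/4}D_\alpha(-x).
$$

The reflection formula for $\Gamma$ turns this into (6).

If $\alpha$ is an integer, (11) with $a=\alpha-\varepsilon$ and $0<\varepsilon<\delta$ gives

$$
\int_0^\infty k(t,u)\frac{du}{u^{1+\alpha-\varepsilon}}=\Gamma(\varepsilon-\alpha)(-it)^{\alpha-\varepsilon}-\frac{(it)^\alpha}{\alpha!\,\varepsilon}.
$$

By the reflection formula, $\Gamma(\varepsilon-\alpha)=\frac{(-1)^\alpha}{\alpha!}\big(\varepsilon^{-1}+c_\alpha+O(\varepsilon)\big)$. Let $\varepsilon\downarrow0$, using (8) on the left. The poles cancel, and for $t\ne0$,

$$
K(t)=\frac{(it)^\alpha}{\alpha!}\Big(c_\alpha-\log|t|+\frac{i\pi}2\operatorname{sgn}t\Big).
$$

Finally,

$$
\mathcal I\Big[\frac{i\pi}2\operatorname{sgn}t\Big](x)=\frac12\int_0^\infty e^{-t^2/2}\sin(tx)\,dt=\frac1{\sqrt2}D\Big(\frac x{\sqrt2}\Big),
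$$

because the last two expressions both solve $y'+xy=\frac12$ with $y(0)=0$. Applying $(-d/dx)^\alpha$ gives $U$, and (7) follows. ∎

## 4. The statement in the form of [1]

It remains to translate (5) into the notation of [1]. Put

$$
\zeta_\pm(y)=\int_1^y\ell_\pm(u)\frac{du}u,\qquad\zeta=\zeta_++\zeta_-,
$$

and let $\sigma=(-1)^\alpha$ for integer $\alpha$. For fixed $x>0$, define $F$ by

$$
s^{\alpha-2}F(x,n)=
\begin{cases}
\ell_+(sx)W(x)+\ell_-(sx)W(-x),&\alpha\notin\mathbb N,\\[6pt]
\dfrac{(\zeta_++\sigma\zeta_-)(sx)\,H_\alpha(x)\eta(x)+(\ell_+-\sigma\ell_-)(sx)\,U(x)}{\alpha!},&\alpha\in\mathbb N .
\end{cases} \tag{12}
$$

Specialising to $\beta=\gamma$, $\beta<\gamma$ and $\beta>\gamma$ gives the eight formulas of [1], with two differences.

- In [1], $D_\alpha(x)$ and $D_\alpha(-x)$ are interchanged, and for even $\alpha$ the $U$ term has the opposite sign. Both discrepancies match a sign error in [1, Lemma 5]. Neither affects symmetric densities.
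- For $\beta\ne\gamma$, [1] omits the $U$ term. Part (b) below allows this.

Call $F$ *nondegenerate at $x$* if $\liminf_n s^{\alpha-2}|F(x,n)|/\ell(s)>0$. This excludes only the vanishing or cancellation of the terms in (12).

**Corollary 2.** *Under the hypotheses of Theorem 1, fix $x>0$ and put $\Delta_n=p_n(x)-e_n(x)-F(x,n)$. Then*

$$
s^{\alpha-2}\Delta_n=[\![\,B_0(x)+(\ell_+(s)+\sigma\ell_-(s))B_1(x)\,]\!]+o(\ell(s)), \tag{13}
$$

*where, with the finite constant $b=\lim_{s\to\infty}\big(M(s)-\zeta_+(s)-\sigma\zeta_-(s)\big)$,*

$$
B_0=\eta\Big(G_\alpha+\frac{b}{\alpha!}H_\alpha\Big),\qquad B_1(x)=\frac{V(x)-H_\alpha(x)\eta(x)\log x}{\alpha!}.
$$

*In particular:*

*(a) If $\alpha$ is not an integer, or if $\alpha$ is odd and $f$ is even, then $\Delta_n=o(s^{2-\alpha}\ell(s))$. So (2) holds wherever $F$ is nondegenerate.*

*(b) If $\alpha$ is an integer and $\mathbb E|X|^\alpha=\infty$, then $\Delta_n=o(s^{2-\alpha}\zeta(s))$. So (2) holds, with or without the $U$ term, if $H_\alpha(x)\neq0$ and $\liminf|\zeta_++\sigma\zeta_-|/\zeta>0$. The last condition is automatic when $\alpha$ is even or $\beta\ne\gamma$.*

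*(c) In every other case with nondegenerate $F$, (2) holds if and only if the bracketed term in (13) is $o(s^{\alpha-2}F)$.*

*Proof.* We have $\ell_\pm(sx)=\ell_\pm(s)+o(\ell(s))$. This gives (13) for non-integer $\alpha$.

Let $\alpha$ be an integer. By (1), $y^\alpha f(\pm y)=\ell_\pm(y)/y+O(y^{-1-\delta})$ as $y\to\infty$. Hence $b$ exists, and

$$
M(s)=\zeta_+(s)+\sigma\zeta_-(s)+b+O(s^{-\delta}).
$$

By (3) and dominated convergence,

$$
\zeta_\pm(sx)-\zeta_\pm(s)=\int_1^x\ell_\pm(su)\frac{du}u=\ell_\pm(s)\log x+o(\ell(s)).
$$

Also $U(-x)=-\sigma U(x)$ and $V(-x)=\sigma V(x)$. Substituting these relations into (5) gives (13), and hence (c).

If $\alpha$ is odd and $f$ is even, then $b$, $G_\alpha$ and $\ell_++\sigma\ell_-$ all vanish. This completes (a).

In (b), $\zeta(s)\to\infty$. Moreover, by Fatou's lemma,

$$
\frac{\zeta(s)}{\ell(s)}=\int_{1/s}^1\frac{\ell(su)}{\ell(s)}\frac{du}u\longrightarrow\infty .
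$$

So the right side of (13) and the $U$ term of (12) are both $o(\zeta(s))$. Under the further conditions of (b), the Hermite term of (12) has exact order $\zeta(s)$. ∎

For even $f$, parts (a) and (b) also give the symmetric result [1, Theorem 2]. For even $\alpha$ it needs the proviso $\mathbb E|X|^\alpha=\infty$.

## 5. Why the corrections are necessary

The following examples lie within the hypotheses of [1]. They play no part in the proof.

**The sign.** Let $\beta<\gamma$, with $\beta$ not an integer. Theorem 1 gives

$$
\frac{p_n(x)-e_n(x)}{s^{2-\beta}L_+(s)}\longrightarrow W(x),
$$

whereas the printed formula gives the limit $W(-x)$. These differ for small $x>0$, since

$$
D_\beta'(0)=\sqrt{2/\pi}\,\sin(\pi\beta/2)\int_0^\infty t^{\beta+1}e^{-t^2/2}dt\ne0 .
$$

As a check, the asymptotics of $D_\beta$ quoted in [1, Section 4] give $W(x)\sim x^{-1-\beta}$ as $x\to+\infty$, while $W(-x)$ has Gaussian decay. So (6) places the power tail of the correction on the side of the heavy tail of $X$.

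**The omitted terms.** Let $\alpha$ be an integer, and let $f$ satisfy the hypotheses of [1] and be positive on $(0,1)$. Replace $f$ by $f+g^{(\alpha)}$, where $g\in C_c^\infty(0,1)$ is small and $\int g\ne0$.

This preserves the hypotheses and all moments of order less than $\alpha$. It leaves $e_n$ unchanged, and also $F$ for large $n$. But it changes $M(s)$ by $\sigma\,\alpha!\int g$. By (5) and the boundedness of $\ell$, it changes $p_n(x)$ by

$$
s^{2-\alpha}\Big(\sigma H_\alpha(x)\eta(x)\int g+o(1)\Big).
$$

So if $F=O(s^{2-\alpha})$ and $H_\alpha(x)\neq0$, then (2) cannot hold for both densities. This applies whenever $\mathbb E|X|^\alpha<\infty$. It also applies when $\alpha$ is odd and $\zeta_+-\zeta_-$ is bounded, for example to $f(y)=\frac2\pi(1+y^2)^{-2}$.

**Zeros of $F$.** Let $\beta=4<\gamma$, $L_+(y)\to0$ and $\mathbb EX^3\neq0$. At the zero $x=(3+\sqrt6)^{1/2}$ of $H_4$, the printed $F$ vanishes for every $n$. But $G_4=(\mathbb EX^3)^2H_6/72-H_4/8$, and $H_6(x)=12(1-x^2)$ at this point. So (5) gives

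$$
n\big(p_n(x)-e_n(x)\big)\longrightarrow\tfrac16(\mathbb EX^3)^2(1-x^2)\,\eta(x)\ne0 .
$$
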